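# A Kyle Market without Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrovsky (2012) showed that, in a dynamic Kyle market with finitely many states and several strategic traders, every equilibrium aggregates the traders' information about a separable security. Whether equilibria exist has remained open. We show that they need not. For every finite or infinite schedule of auctions with Gaussian noise trade, we construct a finite information structure and a separable security for which there is no Nash equilibrium with well-defined expected profits, even in mixed strategies. For small $\epsilon$, there is no $\epsilon$-equilibrium either. With a single auction, a limit on order sizes restores existence.

## 1 Introduction

The model of Kyle (1985) is the standard account of how trading moves private information into prices. Ostrovsky (2012) freed it from normally distributed values. In his version there are finitely many states, each strategic trader learns a cell of her own partition, and market makers price the aggregate order flow in an infinite sequence of auctions. He proved that if the security is *separable*, then in every Nash equilibrium the price converges to its value given the traders' pooled information. The theorem leaves open whether the game has an equilibrium. General existence theorems do not apply, since orders and payoffs are unbounded.

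We answer the question in the negative. We construct a market with a separable security that has no equilibrium, nor even an approximate one. The construction works for every schedule of auctions, including Ostrovsky's and the one-shot model. Traders may randomize arbitrarily, and the pricing rule need only be measurable. Our one regularity requirement is that expected profits exist, auction by auction.

Earlier existence results rest mostly on normality. Holden and Subrahmanyam (1992) find linear equilibria with identically informed traders. Lambert, Ostrovsky, and Panov (2018) do so for one auction and essentially arbitrary jointly normal information. Choi and Larsen (2026) prove existence in the multiperiod model of Foster and Viswanathan (1996). Without normality, Kühn and Lorenz (2025) prove existence for one insider when values, orders, and noise trades lie in finite sets, and also treat a one-period model with a continuum of orders. Sonntag (2026) treats one insider with a binary value for one auction, and for two auctions under a position limit, and lists longer horizons as open. On the negative side, Back, Cao, and Willard (2000) show that identically informed traders have no linear equilibrium in continuous time. That result concerns linear strategies and does not carry over to discrete time.

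The obstruction here is a trader who gains when others buy by mistake. A noiseless example illustrates it.

**Example 1.** Ida submits a random order $a\ge0$ with finite variance. With odds $1:\kappa$, either she trades alone and the security is worth $1$, or a crowd buys $D>0$ shares alongside her and the security is worth $0$. Under the pricing rule $p$, her expected margin per share on the order $x$ is, up to a constant factor, $\mu(x)=1-p(x)-\kappa p(x+D)$. If $p$ is the conditional expectation of the value, then for test functions $\psi$,
$$E[\psi(a)\mu(a)]=\kappa E\big[(\psi(a+D)-\psi(a))\,p(a+D)\big].$$
Taking $\psi(x)=x$ shows that her expected profit $E[a\mu(a)]$ is at most $\kappa D$. Now suppose that the price is close to $1$ when the crowd is present. Taking $\psi(x)=x^2$ shows that some order earns at least about $2\kappa D$. So Ida is not optimizing.

In a real market the crowd is strategic, uninformed traders may add noise of their own, and Ida can profit in later auctions. We therefore build the crowd from many large teams. Competition within each team forces it to buy in the first auction and makes later profits negligible. All traders together then earn at most about half of what Ida could earn alone.

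Section 2 describes the game, and Section 3 contains three general lemmas. Section 4 constructs the market and proves the theorem. Section 5 shows that the security is separable. Section 6 examines the assumptions, and Section 7 proves the lemmas.

## 2 The Environment

A *market* consists of a finite state space $\Omega$, a common prior $P$, a security $v:\Omega\to[0,1]$, and $n$ risk-neutral traders. Each trader has a partition of $\Omega$, and the partitions jointly identify the state. A *schedule* is a finite or infinite sequence of positive numbers $\sigma_1,\sigma_2,\dots$ with $\sigma^2=\sum_k\sigma_k^2<\infty$. In Ostrovsky's game, auctions take place at times $t_k\uparrow1$ and $\sigma_k^2=t_k-t_{k-1}$. We choose units so that $\sigma_1=1$.

In auction $k$, each trader $i$ submits an order $x_{ik}\in\mathbb R$, and noise traders submit $u_k\sim N(0,\sigma_k^2)$. Market makers observe $y_k=\sum_i x_{ik}+u_k$ and set the price $p_k=p_k(y_1,\dots,y_k)$. A *pricing rule* is a sequence of such Borel functions with values in $[0,1]$.

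A *strategy* specifies $x_{ik}$ as a measurable function of the trader's cell, a private randomization device, and past prices. Traders may also be allowed to observe past order flows; this makes no difference below. We write $\mathcal G_{ik}$ for trader $i$'s information when she submits $x_{ik}$. The state, the devices, and the noise trades are independent.

Trader $i$'s payoff is
$$\sum_k E[x_{ik}(v-p_k)].$$
It is *well defined* if each $x_{ik}(v-p_k)$ is integrable and the series converges. An *$\epsilon$-equilibrium* is a strategy profile and a pricing rule such that:

1. $p_k=E[v\mid y_1,\dots,y_k]$ almost surely for every $k$;
2. every trader's payoff is well defined;
3. no trader gains more than $\epsilon$ by switching to another strategy with a well-defined payoff.

An *equilibrium* is a $0$-equilibrium. The law of $(y_1,\dots,y_k)$ is equivalent to Lebesgue measure under every profile, so the choice of version in condition 1 is immaterial.

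We write $x^+$ and $x^-$ for the positive and negative parts of $x$, and $E[X;A]$ for $E[X1_A]$. If the schedule has one auction, all references to the second are to be deleted.

## 3 Profits and Noise Trade

Fix an $\epsilon$-equilibrium. Let $\ell_k=E[u_k(p_k-v)]$ be the noise traders' expected loss in auction $k$. We measure the uncertainty left after that auction by
$$\theta_k=E[p_k(1-p_k)]=E[v(1-p_k)]=E[(1-v)p_k],$$
which is nonincreasing in $k$. As in Kyle (1985) and Ostrovsky (2012), strategic traders earn what noise traders lose.

**Lemma 1.** *We have $\sum_iE[x_{ik}(v-p_k)]=\ell_k$. For all $t\ge1$,*
$$|\ell_k|\le2\sigma_k\big(t\theta_k+e^{-t^2/2}\big),\qquad \Big|\sum_{l>k}\ell_l\Big|\le2\sigma\big(t\theta_k+e^{-t^2/2}\big).$$

A trader can always place one last order and then stop, an option that is also central to Ostrovsky's proof. Put
$$C_{ik}=\epsilon+\sum_{l\ge k}E[x_{il}(v-p_l)].$$
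If trader $i$ follows her strategy before auction $k$, then no last order in auction $k$ with an integrable profit earns more than $C_{ik}$ in expectation. In particular, $C_{ik}\ge0$. Let
$$\chi_{ik}=E[v-p_k\mid\mathcal G_{ik}],\qquad \Gamma_i=\sum_{k\le2}\big(C_{ik}+E|x_{ik}\chi_{ik}|\big).$$
Thus $\Gamma_i$ bounds both what trader $i$ could gain and what she knowingly loses in the first two auctions.

**Lemma 2.** *For all $t\ge1$, $\sum_i\Gamma_i\le6n\epsilon+28\sigma\big(t\theta_1+e^{-t^2/2}\big)$.*

The next lemma is purely probabilistic. We use it to locate order flows when traders randomize.

**Lemma 3.** *Let $f:\mathbb R\to[0,1]$ be measurable, $R>0$, and $0<\zeta<1/2$. Let $U$ and $V$ be random variables with $E[1-f(U+x)]\le\zeta$ and $Ef(V-x)\le\zeta$ for all $x\ge R$. Then there is a number $c$ with $P(U<c-R)\le2\zeta$ and $P(V>c+R)\le2\zeta$.*

## 4 A Market without Equilibrium

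The market depends on a large integer $L$. Set
$$\delta=e^{-L},\quad\beta=L^{-20},\quad m=L^3,\quad N=\lceil\delta^{-8}\rceil,$$
$$\eta=\delta^2,\quad w=\frac{\delta\beta}{N},\quad\rho=\frac{\delta\beta}{L},\quad\kappa=\frac w\rho=\frac LN.$$
There are $N$ *large teams* $j=1,\dots,N$, each with $m$ traders. There are also two lone traders. Ida is trader $0$ and forms team $0$. Max is trader $-1$ and forms team $-1$. So $n=Nm+2$. Each trader learns only whether her team has received a tip.

| State | Who is tipped | Probability | Value |
|---|---|---|---|
| $\omega_\varnothing$ | nobody | the remainder | $0$ |
| $\omega_j$, $1\le j\le N$ | team $j$ | $\beta/N$ | $1-\eta$ |
| $\omega_0$ | Ida | $\rho$ | $1$ |
| $\omega_{-1}$ | Max | $\rho$ | $1/2$ |
| $\omega_*$ | everybody | $2w$ | $1/2$ |

The partition of a member of team $j$ consists of $\{\omega_j,\omega_*\}$ and its complement. Call this market $\mathcal M_L$. For large $L$, we have $P(\omega_\varnothing)\ge1/2$ and $Ev\le2\beta$.

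**Comment 1.** A tip is good news unless everybody has it. The state $\omega_*$ plays the role of the crowded state in Example 1. Since $\kappa$ is much smaller than $\eta$, a tipped Ida is the most optimistic trader in the market. Max is there only to make the security separable.

Fix a schedule and let $\epsilon=\delta\beta/n$. Suppose that $\mathcal M_L$ has an $\epsilon$-equilibrium for infinitely many $L$, and choose one for each such $L$. The symbols $o$ and $O$ refer to $L\to\infty$ along these values, with constants that depend only on the schedule. Inequalities are asserted for large $L$. We use Lemmas 1 and 2 with
$$t=\sqrt{2\log(1/(\delta\beta))}=(1+o(1))\sqrt{2L},\qquad\text{so that }e^{-t^2/2}=\delta\beta.$$

First, competition within the large teams makes the price reveal their tips almost completely. Let $\Omega'=\{\omega_1,\dots,\omega_N\}$.

**Lemma 4.** *Let $k\le2$, and let $H$ be an event determined by the prices before auction $k$. Then*
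$$E[1-p_k;H\cap\Omega']\le(1+o(1))\,\delta\beta\,P(H\mid\omega_*)+o(\theta_1+\delta\beta).$$

Take $k=1$ and let $H$ be the sure event. Since $\theta_1\le E[1-p_1;\Omega']+2\rho+2w$, Lemmas 4 and 2 give
$$\theta_1\le(1+o(1))\delta\beta,\qquad\sum_i\Gamma_i=O(\delta\beta\sqrt L).\tag{1}$$

We next study the first auction. Let $a_i$ be trader $i$'s first order when tipped and $b_i$ her first order when not. She uses only one of the two in any state, so we may realize all $a_i$, all $b_i$, and $u=u_1$ as mutually independent random variables. Put
$$W=\sum_ib_i,\qquad Z_j=\sum_{i\in\text{team }j}(a_i-b_i),\qquad Y_j=W+Z_j,\qquad Y_*=\sum_ia_i.$$
The total strategic order is $W$ in state $\omega_\varnothing$, $Y_j$ in state $\omega_j$, and $Y_*$ in state $\omega_*$. The total order of the traders other than Ida is $V=W-b_0$ in state $\omega_0$, and
$$T=Y_*-a_0=V+\sum_{j\ne0}Z_j\tag{2}$$
in state $\omega_*$. Let $f(s)=Ep_1(s+u)$ be the expected price when the total strategic order is $s$, and let $g=1-f$.

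Ida's deviations force the price to be high above some threshold and low below it.

**Lemma 5.** *There is a number $z$ such that, for all $s>0$,*
$$g(z+s)\le L^4(\kappa+1/s),\qquad f(z-s)\le L^4(\beta+1/s).$$
*All $a_i$ and $b_i$ are integrable.*

Each large team must buy to reveal its tip. In state $\omega_*$ these purchases add up. Let $D=ET-z$, and let $b^\circ$ be a median of $b_0$.

**Lemma 6.**

*(a) $D\ge(2-o(1))N\sqrt{2L}$.*

*(b) $E(V-z)^+$, $E(T-z)^-$, and $Ea_0^-$ are $O(L^{-9}D)$, and $b^\circ\ge-L^{23}D/N$.*

*(c) $P(Y_*<z+N)\le o(1)+O(L^{-9}D/N)$.*

The last lemma is the counterpart of Example 1.

**Lemma 7.** *Ida's payoff satisfies $C_{0,1}\ge(2-o(1))wD$.*

**Theorem 1.** *For every schedule and all sufficiently large $L$, the market $\mathcal M_L$ has no $\epsilon$-equilibrium with $\epsilon=\delta\beta/n$. In particular, it has no equilibrium.*

*Proof.* Suppose otherwise, so that the preceding lemmas apply. Lemmas 6(a) and 7 give
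$$C_{0,1}\ge(4-o(1))\,\delta\beta\sqrt{2L}.\tag{3}$$
By (1), we also have $C_{0,1}=O(\delta\beta\sqrt L)$. Hence $D=O(N\sqrt L)$ by Lemma 7, and $P(Y_*<z+N)\to0$ by Lemma 6(c).

We show that little is left to earn after the first auction. Let $H=\{1-p_1>\delta/L\}$. By Markov's inequality and Lemma 5,
$$P(H\mid\omega_*)\le P(Y_*<z+N)+\frac L\delta\,L^4\Big(\kappa+\frac1N\Big)\to0.$$
Lemma 4 and (1) therefore give $E[1-p_2;H\cap\Omega']=o(\delta\beta)$. On the complement of $H$,
$$E[v(1-p_2);H^c]=E[p_2(1-p_2);H^c]\le E[p_1(1-p_1);H^c]\le\frac\delta L\,Ev=o(\delta\beta).$$
The remaining states with positive value have probability $2\rho+2w=o(\delta\beta)$. Thus $\theta_2=o(\delta\beta)$, and Lemma 1 yields $\sum_{k\ge2}\ell_k=o(\delta\beta\sqrt L)$.

Lemma 1 and (1) also give $\ell_1\le(2+o(1))\delta\beta\sqrt{2L}$. Since every $C_{i1}$ is nonnegative,
$$C_{0,1}\le\sum_iC_{i1}=n\epsilon+\sum_k\ell_k\le(2+o(1))\,\delta\beta\sqrt{2L}.$$
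This contradicts (3). ∎

## 5 Application: Information Aggregation

Following Ostrovsky (2012), a security is *nonseparable* if there are a probability measure $Q$ on $\Omega$ and a number $e$ such that $Q(v\ne e)>0$, while the $Q$-expectation of $v$ equals $e$ on every trader's every cell of positive $Q$-probability. Otherwise it is *separable*. One might hope that separability, which guarantees aggregation in equilibrium, also guarantees existence. It does not.

**Proposition 1.** *The security in $\mathcal M_L$ is separable.*

*Proof.* Suppose that the $Q$-expectation of $v$ is $e$ on every cell of positive probability. Then $E_Qv=e$. We show that $v=e$ $Q$-almost surely.

If Max's cell $\{\omega_{-1},\omega_*\}$ has positive probability, then $e=1/2$. For $j\ge0$, the expectation on $\{\omega_j,\omega_*\}$ would exceed $1/2$ if $Q(\omega_j)>0$. So all these states are null, and $E_Qv=1/2$ forces $Q(\omega_\varnothing)=0$.

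Otherwise $Q(\omega_*)=0$. Each $\omega_j$ of positive probability is then known to team $j$, so $v(\omega_j)=e$. As $E_Qv=e$, the state $\omega_\varnothing$ is either null or has value $e$. ∎

Ostrovsky's aggregation theorem therefore applies to $\mathcal M_L$, but it holds there vacuously.

## 6 Discussion

Unbounded orders are essential, at least with one auction. Greinecker, Meier, and Podczeck (2026, Theorem 1) prove that a multistage game has a sequential, and hence a Nash, equilibrium under the following conditions. Action sets are compact. Payoffs are bounded, measurable, and continuous in actions. Each signal has a conditional density with respect to a fixed probability measure, and this density is continuous in past actions and bounded by an integrable function of the signal.

**Proposition 2.** *If there is one auction and orders are restricted to an interval $[-\bar x,\bar x]$, every market has an equilibrium.*

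*Proof.* Let the traders move in turn, each observing only her cell. These finite signals have bounded densities with respect to the uniform distribution. Then let a market maker observe $y_1$, choose $p\in[0,1]$, and receive $-(v-p)^2$. If the orders sum to $s$, the density of $y_1$ with respect to $N(0,1)$ is $e^{sy-s^2/2}$. It is continuous in $s$ and bounded by the integrable function $e^{n\bar x|y|}$. So the game has a Nash equilibrium. The market maker's best reply is $E[v\mid y_1]$ almost everywhere. ∎

The requirement that payoffs be well defined enters the proof of Theorem 1 twice. It gives the accounting identity in Lemma 1, and it makes first orders integrable in Lemma 5. It is weaker than requiring $E\sum_k|x_{ik}(v-p_k)|<\infty$. For finite schedules, it is also weaker than the square integrability of orders assumed by Choi and Larsen (2026). We make no claim about solution concepts that allow the profit in an auction to have no expectation.

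The proof uses only deviations that stop trading after at most two auctions. It does not use sequential rationality, so it also excludes refinements such as perfect Bayesian equilibrium.

The market has very many traders, and we do not know how few suffice. The argument does not address Ostrovsky's other trading game, which is based on market scoring rules.

## 7 Proofs

*Proof of Lemma 1.* The traders' profits in auction $k$ sum to $(y_k-u_k)(v-p_k)$. Hence $y_k(v-p_k)$ is integrable, and rational pricing gives it mean zero. This proves the identity.

Let $S$ satisfy $Ee^{\lambda S}\le e^{\lambda^2s^2/2}$ for all real $\lambda$, so that $P(|S|>x)\le2e^{-x^2/(2s^2)}$. Both $1$ and $v(1-p_k)+(1-v)p_k$ are upper bounds for $|v-p_k|$. Therefore
$$|E[(v-p_k)S]|\le st\,E|v-p_k|+E(|S|-st)^+\le2s\big(t\theta_k+e^{-t^2/2}\big).$$
Taking $S=u_k$ gives the first bound.

For the second, let $\hat u_l=E[u_l\mid y_1,\dots,y_l]$. The noise $u_l$ is independent of $(v,y_1,\dots,y_{l-1})$. So for $l>k$,
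$$\ell_l=E[\hat u_lp_l]=E[\hat u_lv]=E[\hat u_l(v-p_k)].$$
By Jensen's inequality, $E[e^{\lambda\hat u_l}\mid y_1,\dots,y_{l-1}]\le e^{\lambda^2\sigma_l^2/2}$. We may thus take $S=\sum_{l=k+1}^{k'}\hat u_l$ and $s=\sigma$, and let $k'$ increase. ∎

*Proof of Lemma 2.* Trader $i$ can submit $x_{ik}$ when $x_{ik}\chi_{ik}>0$, submit $0$ otherwise, and then stop. Hence $E(x_{ik}\chi_{ik})^+\le C_{ik}$, and so
$$E|x_{ik}\chi_{ik}|\le2C_{ik}-E[x_{ik}(v-p_k)].$$
Summing gives $\sum_i\Gamma_i\le\sum_{k\le2}\big(3n\epsilon+3\sum_{l\ge k}\ell_l-\ell_k\big)$. Now apply Lemma 1 and $\theta_2\le\theta_1$. ∎

*Proof of Lemma 3.* The statement involves only the marginal laws, so take $U$ and $V$ independent. Fix $c$, and let $A=\{U\le c-R\}$, $B=\{V\ge c+R\}$, and $X=U+V-c$.

On $A$ we have $X=V-(c-U)$ with $c-U\ge R$, so $E[f(X);A]\le\zeta P(A)$. Likewise, $E[1-f(X);B]\le\zeta P(B)$. Hence
$$P(A)P(B)\le\zeta\big(P(A)+P(B)\big),$$
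and $P(A)$ and $P(B)$ cannot both exceed $2\zeta$. The infimum of the numbers $c$ with $P(U\le c-R)>2\zeta$ has the required properties. ∎

*Proof of Lemma 4.* Fix a member $i$ of a large team $j$. Let $F=H\cap\{\omega_j,\omega_*\}$, which belongs to $\mathcal G_{ik}$, and let $h=L^{-2}$. Put $s=2h$ if $|x_{ik}|<h$ and $s=0$ otherwise. Let $p'$ be the price in auction $k$ if $y_k$ is replaced by $y_k+s$.

The event $F\cap\{|x_{ik}|\ge h\}$ contributes at most $E|x_{ik}\chi_{ik}|/h$ to $E[v-p';F]$. On the rest of $F$, trader $i$ could place the last order $x_{ik}+2h\in(h,3h)$ whenever $E[v-p'\mid\mathcal G_{ik}]>0$. So that part contributes at most $C_{ik}/h$. Thus $E[v-p';F]\le L^2\Gamma_i$.

We have $v-p'=1-p'-\eta$ in state $\omega_j$, and $v-p'\ge-1/2$ in state $\omega_*$. Consequently,
$$E[1-p';H\cap\{\omega_j\}]\le\eta\beta/N+wP(H\mid\omega_*)+L^2\Gamma_i.$$

For $0\le s\le2h$, the ratio of the densities of $u_k$ and $u_k+s$ is at most $1+o(1)$ on $[-\sigma_kL,\infty)$. Every measurable $\varphi$ with values in $[0,1]$ therefore satisfies
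$$E\varphi(u_k)\le(1+o(1))E\varphi(u_k+s)+e^{-L^2/2}.$$
Apply this conditionally on the state, the devices, and the earlier noise to pass from $p'$ to $p_k$. Average over the $m$ members of team $j$ and sum over $j$. This gives
$$E[1-p_k;H\cap\Omega']\le(1+o(1))\Big(\eta\beta+\delta\beta P(H\mid\omega_*)+\frac1L\sum_i\Gamma_i\Big)+e^{-L^2/2}.$$
By Lemma 2, $\sum_i\Gamma_i=O(\sqrt L\,\theta_1+\delta\beta)$. The claim follows. ∎

We now record the incentive constraints of the first auction. For trader $i$ in team $j$, let
$$U_i=Y_j-a_i,\qquad V_i=W-b_i,\qquad\gamma_i=\Gamma_i/P(\omega_j).$$
For the lone traders $U_i=V_i$, and $V_0=V$. For a large team, let $\bar\gamma_j$ be the sum of its members' $\gamma_i$. By (1),
$$\gamma_0,\gamma_{-1}=O(L^{3/2}),\qquad\frac1N\sum_{j\ge1}\bar\gamma_j=O(\delta\sqrt L).\tag{4}$$

The order $x$, placed when tipped, contributes $P(\omega_j)\,x\mu_i(x)$ to trader $i$'s expected profit, where
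$$\mu_i(x)=v(\omega_j)-Ef(U_i+x)+\frac{w}{P(\omega_j)}\big(1-2Ef(Y_*-a_i+x)\big).$$
The last term is at most $\delta$ in absolute value for a member of a large team, and at most $\kappa$ for a lone trader. Placed when not tipped, the order $x$ contributes $x\nu_i(x)$, where $\nu_i(x)$ is the expectation of $v-p_1$ over the event that she is not tipped. Since $Ev\le2\beta$ and $P(\omega_\varnothing)\ge1/2$,
$$\nu_i(x)\le2\beta-\tfrac12Ef(V_i+x).$$
By the definition of $\Gamma_i$, for every $x$,
$$x\mu_i(x),\quad x\nu_i(x),\quad E|a_i\mu_i(a_i)|,\quad E|b_i\nu_i(b_i)|\ \le\ \gamma_i.\tag{5}$$
In particular, for $x>0$,
$$Eg(V+x)\le\kappa+\gamma_0/x,\qquad Ef(V_i-x)\le4\beta+2\gamma_i/x.\tag{6}$$
Similarly, for positive $x\ge\gamma_i/\beta$,
$$Eg(U_i+x)\le6\beta\quad(i\ne-1),\qquad Ef(V_i-x)\le6\beta\quad(\text{all }i).\tag{7}$$

*Proof of Lemma 5.* By (4) and (6), Lemma 3 applies with $U=V$, $R=L^2$, and $\zeta=1/8$. So $V$ lies in an interval of length $2L^2$ with probability at least $1/2$. Hence there is a $z$ with $P(|V-z|\le1)\ge1/(2L^2)$. By (6), for every $x>0$ some point within distance $1$ of $z+x$ has a value of $g$ at most $2L^2(\kappa+\gamma_0/x)$.

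Let $s\ge2$, and use this for $x=s-1$ and $x=s+1$. We obtain $s_1\in[-2,0]$ and $s_2\in[0,2]$ such that $g(z+s+s_1)$ and $g(z+s+s_2)$ are at most $2L^2(\kappa+2\gamma_0/s)$. The standard normal density $\phi$ satisfies
$$\phi(y)\le e^2\big(\phi(y-s_1)+\phi(y-s_2)\big)\quad\text{for all }y.$$
Therefore
$$g(z+s)\le4e^2L^2(\kappa+2\gamma_0/s)\le L^4(\kappa+1/s).$$
For $s<2$ the claimed bound exceeds $1$. The bound on $f$ follows in the same way from the second inequality in (6). In particular,
$$f\le\tfrac14\text{ on }(-\infty,z-L^5],\qquad f\ge\tfrac34\text{ on }[z+L^5,\infty).\tag{8}$$

Every cell contains a state with value at most $1/2$. By (8), $E|v-p_1|\ge1/8$ in that state whenever the trader's own order is sufficiently large. Integrability of her profit thus implies that the positive part of her order is integrable. Every cell also contains a state with value at least $1/2$, which takes care of the negative part. ∎

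*Proof of Lemma 6.* **Step 1: the lone traders.** Let $x\ge L^{22}$. By (4), this exceeds $\gamma_i/\beta$ for both lone traders. For either of them, (7) gives $\mu_i(-x)\ge1/4$, so $Ea_i^-\le L^{22}+4\gamma_i$ by (5).

For Max, $\mu_{-1}(x)\le\gamma_{-1}/x$ implies $Ef(V_{-1}+x)\ge1/4$, and hence $\nu_{-1}(x)\le-1/10$. So $Eb_{-1}^+\le L^{22}+10\gamma_{-1}$. Consequently,
$$Ea_0^-+EZ_{-1}^-=O(L^{22}).\tag{9}$$
Let $G=\{|V-z|\le2L^{22}\}$. By (7) and (8), $P(G^c)\le16\beta$. For $j\ge1$, put $e_j=E[Z_j^+;G]$.

**Step 2: large teams rarely sell.** Fix a large team $j$, and let $R_j=\beta+\bar\gamma_j/\beta$. By (4), the average of the $R_j$ is at most $2\beta$. Let $G_j$ be the event that $U_i-V_i\ge-2R_j$ for every member $i$. By (7) and Lemma 3, $P(G_j^c)\le24m\beta$.

Since $U_i-V_i=Z_j-(a_i-b_i)$, these differences sum over the team to $(m-1)Z_j$. Hence, on $G_j$,
$$Z_j\ge-4R_j,\qquad U_i-V_i\le m(Z_j^++2R_j)\quad\text{for every member }i.\tag{10}$$

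**Step 3: their rare sales have small expectation.** For each member $i$, let $q_i$ be a lower quartile of $U_i$ and $q_i'$ an upper quartile of $V_i$. By (8):

- if $x\le z-L^5-q_i$, then $Eg(U_i+x)\ge3/16$, and so $\mu_i(x)\ge1/6$;
- if $x\ge z+L^5-q_i'$, then $Ef(V_i+x)\ge3/16$, and so $\nu_i(x)\le-1/12$.

Put $c_i=(q_i-z+L^5)^+$ and $c_i'=(z+L^5-q_i')^+$. Then (5) gives
$$E(a_i+c_i)^-\le6\gamma_i,\qquad E(b_i-c_i')^+\le12\gamma_i.$$
By (7), the first case cannot hold at $x=R_j$, and the second cannot hold at $x=-R_j$. Hence
$$c_i+c_i'\le q_i-q_i'+2L^5+2R_j.$$
The event $\{U_i-V_i\ge q_i-q_i'\}$ has probability at least $1/2$, so its intersection with $G\cap G_j$ has probability at least $1/3$. By (10), $q_i-q_i'\le m(3e_j+2R_j)$. Thus $c_i+c_i'\le3me_j+4mR_j+2L^5$.

Using (10) once more,
$$Z_j^-\le4R_j+1_{G_j^c}\sum_i(c_i+c_i')+\sum_i\big[(a_i+c_i)^-+(b_i-c_i')^+\big],$$
where the sums run over team $j$. Taking expectations,
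$$EZ_j^-\le4R_j+24m^2\beta\,(3me_j+4mR_j+2L^5)+18\bar\gamma_j.$$
As $m^3\beta=L^{-11}$ and $m^2\beta L^5=L^{-9}$, we obtain
$$\sum_{j\ge1}EZ_j^-=O(L^{-9})\Big(N+\sum_{j\ge1}e_j\Big).\tag{11}$$

**Step 4: large teams buy.** By (1) and the two expressions for $\theta_1$ involving $v$,
$$Ef(W)\le4\delta,\qquad\frac1N\sum_{j\ge1}Eg(Y_j)\le3\delta.\tag{12}$$
By Markov's inequality, the probability that $f(W)+g(Y_j)>\delta/\beta$ is at most $7\beta$ on average over $j$. With $\Phi$ the standard normal distribution function, all real $s,s'$ satisfy
$$f(s)+g(s')\ge\int\min\{\phi(y-s),\phi(y-s')\}\,dy=2\Phi(-|s-s'|/2).$$
So $f(W)+g(Y_j)\le\delta/\beta$ implies $|Z_j|\ge d$, where
$$d=-2\Phi^{-1}\big(\delta/(2\beta)\big)=(2+o(1))\sqrt{2L}.$$
All but a fraction $2\beta$ of the teams have $R_j\le1$. For these, (10) excludes $Z_j\le-d$ on $G_j$. Therefore
$$\frac1N\sum_{j\ge1}P(Z_j<d)\to0,\qquad\sum_{j\ge1}e_j\ge(1-o(1))Nd.\tag{13}$$

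**Step 5: conclusions.** Let $\Lambda=2L^{22}+Ea_0^-+\sum_{j\ne0}EZ_j^-$. By (9), (11), and (13), $\Lambda=O(L^{-9})\sum_{j\ge1}e_j$.

The variable $T$ depends only on the $a_i$, and the event $G$ only on the $b_i$, so they are independent. By (2),
$$P(G)D=E[T-z;G]\ge\sum_{j\ge1}e_j-\Lambda.$$
Hence $D\ge(1-o(1))\sum_{j\ge1}e_j$. This proves (a) and shows that $\Lambda=O(L^{-9}D)$.

In the same way, $P(G)E(T-z)^-\le\Lambda$. In particular, $E(T-z)^+\le2D$. Since $V-z\le(T-z)^++\sum_{j\ne0}Z_j^-$, independence also gives
$$E(V-z)^+\le\Lambda+P(G^c)\,E(T-z)^+=O(L^{-9}D).$$
Next consider the event $G\cap\{b_0\le b^\circ\}\cap\{Y_j>z-L^5\}$. On it,
$$Z_j=Y_j-V-b_0\ge-b^\circ-3L^{22}.$$
By (8) and (12), its probability is at least $1/3$ on average over $j$. So $-b^\circ\le3L^{22}+4D/N\le L^{23}D/N$. This completes (b).

Finally, suppose that $G$ occurs, that $Z_j\ge d$ for at least half of the large teams, and that $a_0^-+\sum_{j\ne0}Z_j^-\le N$. Then $Y_*\ge z+N$ by (2). By (13) and Markov's inequality, one of these conditions fails with probability at most $o(1)+\Lambda/N$. This proves (c). ∎

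*Proof of Lemma 7.* Write
$$a=a_0,\qquad A=V-z+u,\qquad B=T-z+u,\qquad r(s)=1-p_1(z+s),\qquad\pi=C_{0,1}/\rho.$$
Then $a$ is independent of $(A,B)$, and $EB=D$. For every $x$,
$$x\mu_0(x)\le\pi,\qquad\mu_0(x)=Er(x+A)-\kappa E[1-2r(x+B)].$$

Orders need not have finite variance, so we truncate the square used in Example 1. For $M>0$, define $\Psi$ by $\Psi(0)=0$ and $\Psi'(s)=\min\{s^+,M\}$. This function is nonnegative, nondecreasing, convex, and Lipschitz. All expectations below are therefore finite by Lemma 5. For all real $s,s'$,
$$\Psi(s+s')\le\Psi(s)+\Psi(s')+s^+(s')^+,\qquad\Psi(s+s')\le2\Psi(s)+(s')^2.\tag{14}$$
The first inequality follows by integrating $\Psi'(s^++x)\le s^++\Psi'(x)$. The second holds because $\Psi'$ is $1$-Lipschitz and $(\Psi')^2\le2\Psi$. None of the error terms below depends on $M$.

Let $\tau=\delta^{-3}$. By Lemma 5, $g(z+s)\le\eta/2$ for $s\ge\tau$. Using (14) and Jensen's inequality, we obtain for all real $s'\ge s$,
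$$E[\Psi(s+u)\,r(s'+u)]\le2\Psi(s)g(z+s')+1\le\eta E\Psi(s+u)+2\tau^2.\tag{15}$$

Rational pricing implies $E[\Psi(y_1-z)(v-p_1)]=0$. We split this expectation by states. By (15), the conditional expectation is at most $2\tau^2$ in each state $\omega_j$ with $j\ne0$, since these states have value at most $1-\eta$. In state $\omega_\varnothing$ it is at most $2\tau^2-(1-\eta)E\Psi(A+b_0)$. Dividing by $\rho$ gives
$$E[\Psi(a+A)r(a+A)]-\kappa E[\Psi(a+B)(1-2r(a+B))]\ge\frac{E\Psi(A+b_0)}{4\rho}-\frac{2\tau^2}{\rho}.\tag{16}$$

Let $\lambda=(b^\circ)^-$. Since $b_0$ is independent of $A$ and $P(b_0\ge-\lambda)\ge1/2$, (14) gives
$$E\Psi(A)\le2E\Psi(A-\lambda)+\lambda^2\le4E\Psi(A+b_0)+\lambda^2.$$
By Lemma 6, $\kappa D\ge L$ and $\kappa D^2\ge LN$, and both $\lambda^2$ and $\tau^2/\rho$ are $o(\kappa D^2)$. So the right side of (16) is at least $E\Psi(A)-o(\kappa D^2)$. Bound $\Psi(a+A)$ by the first inequality in (14), and subtract $\kappa E[\Psi(a)(1-2r(a+B))]$ from both sides after rearranging. The result is
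$$E[\Psi(a)\mu_0(a)]+E[a^+A^+r(a+A)]+o(\kappa D^2)\ge\kappa E\big[(\Psi(a+B)-\Psi(a))(1-2r(a+B))\big].\tag{17}$$

For $x>0$ we have $\Psi(x)\le x^2/2$ and $\mu_0(x)\le\pi/x$. So the first term of (17) is at most $\pi Ea^+/2$. By Lemmas 5 and 6(b), the second term is at most
$$Ea^++E[a^+(V-z)^+g(V+a)]\le Ea^++L^4(\kappa Ea^++1)E(V-z)^+=o(\kappa D)\,Ea^++o(\kappa D^2).$$

For the right side of (17), write
$$\Psi(a+B)-\Psi(a)=\Psi(B-a^-)+\Delta.$$
Here $\Delta=0$ when $a<0$. By (14) and convexity, $-a^+B^-\le\Delta\le a^+B^+$. Moreover, $\Delta\to a^+B$ on $\{B\ge0\}$ as $M\to\infty$. Fatou's lemma therefore gives $\liminf_ME\Delta\ge D\,Ea^+$. Also,
$$E[\Delta\,r(a+B)]\le E[a^+B^+r(a+B)]\le\big(1+\tau+\eta E(T-z)^+\big)Ea^+=o(D)\,Ea^+.$$
Finally, apply (15) with $s=T-z-a^-$ and $s'=T-z+a$, and then Jensen's inequality. For large $M$,
$$E[\Psi(B-a^-)(1-2r(a+B))]\ge(1-2\eta)\Psi(D-Ea^-)-4\tau^2=(1-o(1))\frac{D^2}2.$$

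Letting $M\to\infty$ in (17), with $L$ fixed, yields
$$\frac\pi2\,Ea^+\ge(1-o(1))\,\kappa\Big(D\,Ea^++\frac{D^2}2\Big).$$
Hence $Ea^+>0$ and $\pi\ge(2-o(1))\kappa D$. Multiplying by $\rho$ proves the lemma. ∎
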